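\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\title{Scalar products with local operators and the density matrix of the
finite XXZ spin chain at $\Delta=-1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garbali found a formula, free of Bethe roots, for the scalar product of an off-shell
Bethe vector with the ground state of the twisted XXZ chain of even length at
$\Delta=-1/2$. We extend it to both parities of the length $N$ and to scalar products
with an arbitrary local operator inserted. All ground state correlation functions of
the inhomogeneous finite chain are then expressed through one ratio of Schur functions.
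In the homogeneous limit we prove the conjecture of Nienhuis, Campostrini and
Calabrese: for every $m$ and odd $N$, the entries of the reduced density matrix of $m$
sites are polynomials in $N$ with integer coefficients divided by
$2^{m^2}N^m\prod_{1\le k\le m/2}(N^2-4k^2)^{m-2k}$. The corresponding result for even
$N$ is also obtained.
\end{abstract}

\section{Introduction}
In the algebraic Bethe ansatz a local operator maps a Bethe vector to a combination of
off-shell vectors. A correlation function of the finite XXZ chain is therefore a sum of
Slavnov determinants \cite{S89,KBI,KMT1,KMT2}. Such sums can be turned into multiple
integrals \cite{DGHK}, but one still has to solve the Bethe equations, or an equivalent
nonlinear integral equation. At $\Delta=-1/2$ Garbali \cite{Gar} showed that the Slavnov
determinant of the twisted ground state of even length is, up to normalization, a Schur
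function of the inhomogeneities times
\begin{align}\label{Omega}
\Omega(\mu)=\prod_{i<j}(\mu_i^2+\mu_i\mu_j+\mu_j^2),
\end{align}
where the $\mu_i$ are the free rapidities. He deduced a determinant of size $N/2$ for
$\langle\sigma^z\rangle$, and asked for a simpler form of it, for the odd lengths and
for other operators. Here we extend his formula to every local operator and every length.

The correlation functions at this point have been studied since the work of Razumov and
Stroganov \cite{RS}. For the infinite chain, the generating function of the $\sigma^z$
correlations on $m$ sites was evaluated in \cite{KMST}, where the denominator $2^{m^2}$
was observed. Integrality results in this limit were obtained by Slavnov \cite{S07}, and
the density matrix was computed for $m\le6$ in \cite{SS}. For finite chains, Stroganov
\cite{Str} found the nearest neighbour correlations and Cantini \cite{Can} proved the
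product formulae for the emptiness formation probability, which is one entry of the
density matrix. Beyond these cases we know only of closed formulae inferred from exact
diagonalization \cite{NCC,BCV}. In particular, from data for $m\le6$, Nienhuis,
Campostrini and Calabrese \cite{NCC} conjectured that for odd $N$ all entries of the
density matrix of $m$ sites have the form
\begin{align}\label{conj}
\frac{\text{polynomial in $N$ of degree at most }\lceil m^2/2\rceil}
{2^{m^2}N^m\prod_{k=1}^{\lfloor m/2\rfloor}(N^2-4k^2)^{m-2k}},
\end{align}
and that $N\to-N$ acts as the spin reversal. We prove this for all $m$, with integer
coefficients in the numerator, together with its analogue for even $N$.

The derivation goes as follows. A local operator on $m$ sites adds $m$ inhomogeneities
to the set of rapidities and then removes some rapidities. Since (\ref{Omega}) is a
product, the effect on the scalar product is explicit (Theorem \ref{th1}). When both
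vectors are on shell, sums over the Bethe roots remain. We perform them with the help of
the second solution $\tilde Q$ of the $T$-$Q$ relation. The answer depends only on
$r=\tilde Q/Q$, which is a ratio of Schur functions (Theorem \ref{th2}). For example,
with $q=e^{2\pi i/3}$ and $z_N$ the last inhomogeneity,
\begin{align}\label{sz}
\langle\sigma^z_N\rangle=3\,\frac{r(q^2z_N)+r(qz_N)}{r(q^2z_N)-r(qz_N)}.
\end{align}

In the homogeneous limit $r$ satisfies a Riccati equation in which $N$ is only a
parameter, and this gives the rationality in $N$. To reach the exact denominator we use
the fact that our formula is of degree at most one in each value of $r$ and has no
singularity at coinciding inhomogeneities. These two properties bound both the orders
of the poles in $N$ and the power of $2$ (Theorem \ref{th3}).

The paper is organized in the following way. In the second section we describe the
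model and the two solutions of the $T$-$Q$ relation. The scalar products are computed in
the third section and the expectation values in the fourth. The fifth section treats the
homogeneous chain, and some open problems are collected after it. The appendix proves
the two degree bounds used in the fifth section.

\section{The inhomogeneous XXZ chain and its ground state}
Throughout the paper
\begin{align*}
q=e^{2\pi i/3},\qquad \gamma=q-q^{-1}=i\sqrt3,\qquad
n=\lceil N/2\rceil,\qquad \eta=2n-N,\qquad \kappa=q^{\eta-1}.
\end{align*}
Thus $\kappa=q^2$ for even $N$, as in \cite{Gar}, and $\kappa=1$ for odd $N$. For
$N\ge2$ the Hamiltonian is
\begin{align}\label{H}
H=-\frac12\sum_{i=1}^N\Big(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y
-\frac12\sigma_i^z\sigma_{i+1}^z\Big),\qquad
\sigma^\pm_{N+1}=\kappa^{\mp1}\sigma_1^\pm,\quad \sigma^z_{N+1}=\sigma^z_1 .
\end{align}
In the sector with $n$ down spins its lowest eigenvalue is simple and equal to $-3N/4$,
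see \cite{YF} and \cite[Section 2.1]{MHC}. We call the eigenvector the ground state.
For odd $N$ the second ground state is obtained by reversing all spins.

We use the $R$-matrix and the monodromy matrix
\begin{gather*}
R(x,z)=\begin{pmatrix}qx-q^{-1}z&0&0&0\\0&x-z&\gamma z&0\\0&\gamma x&x-z&0\\
0&0&0&qx-q^{-1}z\end{pmatrix},\\
T(x)=R_{0,N}(x,z_N)\cdots R_{0,1}(x,z_1)=\begin{pmatrix}A(x)&B(x)\\C(x)&D(x)\end{pmatrix}.
\end{gather*}
The transfer matrix is $\mathcal T(x)=A(x)+\kappa D(x)$. Let $|0\rangle$ be the state
with all spins up, and let $|\mu\rangle=\prod_iB(\mu_i)|0\rangle$ and
$\langle\zeta|=\langle0|\prod_iC(\zeta_i)$. We put
\begin{align*}
F(x)=\prod_{i=1}^N(x-q^2z_i),\qquad h_\pm(x,v)=q^{\pm1}x-q^{\mp1}v,\qquad
f_\pm(x,v)=\frac{h_\pm(x,v)}{x-v}.
\end{align*}
Note that $f_-(x,v)=f_+(v,x)$ and, since $q^3=1$,
\begin{align}\label{hh}
h_\epsilon(x,v)=q^{-\epsilon}(q^{-\epsilon}x-v),\qquad h_+(x,v)h_-(x,v)=x^2+xv+v^2 ,
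\end{align}
where a sign $\epsilon$ is identified with $\pm1$. The eigenvalues $\omega_-$ and
$\omega_+$ of $A$ and $D$ on $|0\rangle$ are
\begin{align}\label{vac}
\omega_-(x)=F(qx),\qquad \omega_+(x)=\prod_{i=1}^N(x-z_i)=\kappa^{-1}q^{2n-1}F(q^{-1}x).
\end{align}

We need two standard results. First, let $\zeta_1,\dots,\zeta_n$ be distinct and
nonzero, and suppose that
\begin{align}\label{tau}
\tau(x)=\omega_-(x)\prod_jf_-(x,\zeta_j)+\kappa\,\omega_+(x)\prod_jf_+(x,\zeta_j)
\end{align}
is a polynomial (these are the Bethe equations). Then $|\zeta\rangle$ and
$\langle\zeta|$ satisfy the eigenvalue equations of $\mathcal T(x)$ with eigenvalue
$\tau(x)$, and for arbitrary $\mu_1,\dots,\mu_n$ one has Slavnov's formula \cite{S89,KMT1}
\begin{align}\label{slav}
\langle\zeta|\mu\rangle=\prod_{j=1}^n\frac{\zeta_j\,\omega_+(\zeta_j)}{\mu_j}\;
\frac{\det\big(\partial\tau(\mu_k)/\partial\zeta_j\big)}{\det\big(1/(\mu_k-\zeta_j)\big)}.
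\end{align}
Second, for generic $\mu$ and $y$, with $\nu=\mu\cup\{y\}$, one has
$B(y)|\mu\rangle=|\nu\rangle$ and \cite{KBI,KMT2}
\begin{gather}
A(y)|\mu\rangle=\sum_{w\in\nu}\varphi_-(w)|\nu\setminus w\rangle,\qquad
D(y)|\mu\rangle=\sum_{w\in\nu}\varphi_+(w)|\nu\setminus w\rangle,\nonumber\\
C(y)|\mu\rangle=\sum_{w\ne w'\in\nu}\frac{\varphi_+(w)\varphi_-(w')}{f_+(w,w')}
|\nu\setminus\{w,w'\}\rangle,\label{act}\\
\varphi_\epsilon(w)=\frac{\epsilon\gamma y\,\omega_\epsilon(w)}{h_\epsilon(w,y)}
\prod_{v\in\nu\setminus w}f_\epsilon(w,v).\nonumber
\end{gather}

Now we describe the ground state. Let $\lambda_M$ and $\tilde\lambda_M$ be the
partitions whose parts are $\lceil j/2\rceil$ and $\lfloor j/2\rfloor$, respectively,
for $j=M-1,\dots,1,0$. In terms of Schur functions, define
\begin{align}\label{Q}
Q(x)=\frac{s_{\lambda_{N+1}}(qx,z_1,\dots,z_N)}{q^n s_{\lambda_N}(z_1,\dots,z_N)},\qquad
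\tilde Q(x)=x^2s_{\tilde\lambda_{N+1}}(qx,z_1,\dots,z_N),\qquad r=\frac{\tilde Q}{Q}.
\end{align}
The polynomial $Q$ is monic of degree $n$, and from now on $\zeta_1,\dots,\zeta_n$ are
its roots. This solution is known \cite{Str,DFZJ,Gar}, and the use of a second solution
and of the Wronskian goes back to \cite{PS}. We check the properties that we need.

Let $\delta_j=\lceil3j/2\rceil$, so that $\delta_0,\delta_1,\ldots=0,2,3,5,6,\ldots$ are
the nonnegative integers not congruent to $1$ modulo $3$. By the Weyl formula,
$\Phi=FQ$ is a combination of $x^{\delta_0},\dots,x^{\delta_N}$, and
$\tilde\Phi=F\tilde Q$ is a combination of $x^{\delta_1},\dots,x^{\delta_{N+1}}$.
Let $\Pi$ be the projection which keeps the powers $x^{3l+1}$ of a polynomial, and let
$\mathcal Dg(x)=q^nF(qx)g(qx)+q^{n-1}F(q^2x)g(q^2x)$. Then
\begin{align}\label{TQ}
\mathcal Dg+q^{n+1}Fg=3q^{n+1}\,\Pi(Fg).
\end{align}
By (\ref{hh}) and (\ref{vac}), equation (\ref{tau}) reads $\tau Q=\mathcal DQ$.
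Since $\Pi\Phi=0$, we get
\begin{align}\label{ev}
\tau(x)=-q^{n+1}F(x).
\end{align}

The polynomial $\Phi(x)\tilde\Phi(qx)-\Phi(qx)\tilde\Phi(x)$ is $x^2$ times a polynomial
in $x^3$. Its degree is at most $\delta_N+\delta_{N+1}=3N+2$ and it vanishes at
$x=q^2z_i$. For generic $z$, and then by continuity, it is a multiple of
$x^2\prod_i(x^3-z_i^3)=x^2F(x)F(qx)F(q^2x)$. Hence there is a constant $c$ such that
\begin{align}\label{W}
Q(x)\tilde Q(qx)-Q(qx)\tilde Q(x)=c\,q\,x^2F(q^2x).
\end{align}

We call $z$ \emph{regular} if the numbers $z_i$, $F(z_i)$, $s_{\lambda_N}(z)$, $c$,
$Q(0)$ and $Q(q^jz_i)$, $j=0,1,2$, are all nonzero and the roots of $Q$ are simple.
In that case (\ref{W}) gives $Q(q\zeta_j)\neq0$, so the cubes of the Bethe roots are
distinct.

Let us show that the homogeneous point $z_i=1$ is regular for every $N\ge1$. It follows
that a generic point is regular too. The positivity of Schur functions shows that
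$s_{\lambda_N}$, $Q(0)$, $Q(q^2)$ and $\tilde Q''(0)$ are nonzero. The coefficient of
$x^2$ in (\ref{W}) then gives $c\ne0$. Consider the space $\mathcal V$ of polynomials
which are divisible by $F=(x-q^2)^N$ and are killed by $\Pi$. It is stable under
multiplication by $x^3$ and under $(x^3-1)x\,d/dx$. By the Vandermonde determinant, a
nonzero element of $\mathcal V$ contains at least $N+1$ monomials. In particular, any
$N+1$ prescribed exponents determine an element of $\mathcal V$ up to a factor. The right
hand side of
\begin{align}\label{ode1}
\tilde\Phi\propto(x^3-1)x\Phi'-\delta_Nx^3\Phi
\end{align}
belongs to $\mathcal V$, involves only the exponents $\delta_1,\dots,\delta_{N+1}$ and
has a nonzero coefficient of $x^2$. So (\ref{ode1}) holds with a nonzero constant.
If a root $\zeta_j$ were multiple, or equal to $1$ or $q$, then (\ref{ode1}) would give
$\tilde Q(\zeta_j)=0$. The left hand side of (\ref{W}) would vanish both at $\zeta_j$ and
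at $q^{-1}\zeta_j$, whereas its only nonzero root is $1$. This proves the regularity.

Finally, at the homogeneous point
$H=N(q+\frac14)-\gamma\,\mathcal T(1)^{-1}\mathcal T'(1)$, so (\ref{ev}) corresponds to
the energy $-3N/4$.

\section{Scalar products with a local operator at \texorpdfstring{$q^3=1$}{q3=1}}
Let $z$ be regular. We begin with the case when no operator is inserted. Our argument is
a short form of the symmetrization of \cite{Gar}, and it works for both parities. Put
$Q_j(x)=Q(x)/(x-\zeta_j)$. Differentiating $\tau Q=\mathcal DQ$ with respect to $\zeta_j$,
and then using (\ref{ev}) and (\ref{TQ}), we find
$Q\,\partial\tau/\partial\zeta_j=-3q^{n+1}\Pi(FQ_j)$. The ratio of determinants in
(\ref{slav}) is therefore
\begin{align*}
(-3q^{n+1})^n\,\frac{\det\big(\Pi(FQ_j)(\mu_k)\big)}{\det\big(Q_j(\mu_k)\big)}.
\end{align*}
It does not change if we replace the basis $Q_1,\dots,Q_n$ of the polynomials of degree
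less than $n$ by $1,x,\dots,x^{n-1}$. In terms of elementary symmetric polynomials,
\begin{align*}
\Pi(Fx^i)=\sum_{l=0}^{n-1}e_{N-1-3l+i}(-q^2z)\,x^{3l+1},\qquad 0\le i<n .
\end{align*}
The partition conjugate to $\lambda_N$ is $(N-1,N-3,\dots)$, so the determinant of the
coefficients is $s_{\lambda_N}(-q^2z)$ by the dual Jacobi--Trudi identity. Also
$\det(\mu_k^{3l+1})/\det(\mu_k^l)=\Omega(\mu)\prod_k\mu_k$. We obtain
\begin{align}\label{sp}
\langle\zeta|\mu\rangle=c_N\,\Omega(\mu),\qquad
c_N=(-1)^{nN}(3q^{n+1})^n\,s_{\lambda_N}(-q^2z)\,Q(0)\prod_{i=1}^NQ(z_i).
\end{align}
In particular $\langle\zeta|\zeta\rangle\ne0$. At the homogeneous point
$|\zeta\rangle\langle\zeta|/\langle\zeta|\zeta\rangle$ is thus the orthogonal projector
on the ground state, because $H$ is Hermitian and the eigenvalue is simple.

Now take $0\le m\le N$ and a product of matrix units on the last $m$ sites,
\begin{align*}
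E=E^{i_1j_1}_{N-m+1}\cdots E^{i_mj_m}_{N},\qquad E^{ij}=|i\rangle\langle j|,\qquad
y_k=z_{N-m+k},
\end{align*}
where $1$ stands for the up spin and $2$ for the down spin. These products span all
operators on the $m$ sites. Define
\begin{align*}
I=\{k:i_k=1\},\qquad J=\{k:j_k=2\},\qquad \ell=|I|+|J|.
\end{align*}
Let $k_1,\dots,k_\ell$ be the elements of $J$ in increasing order followed by the
elements of $I$ in decreasing order. Put $\epsilon_a=+$ for $a\le|J|$ and
$\epsilon_a=-$ for $a>|J|$. We associate with $E$ the polynomial
\begin{align}\label{G}
G_E(w_1,\dots,w_\ell)&=\prod_{a<b}(w_b-w_a)(qw_b-q^{-1}w_a)
\prod_{a=1}^\ell P^{\epsilon_a}_{k_a}(w_a),\\
P_k^\epsilon(w)&=y_k\prod_{l=1}^{k-1}(w-y_l)\prod_{l=k+1}^{m}h_\epsilon(w,y_l).\nonumber
\end{align}
The operator $E$ raises the number of down spins by $m-\ell$, so
$\langle\zeta|E|\mu\rangle$ can be nonzero only if $\mu$ has $n+\ell-m$ elements.
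We assume this below.

We express $E$ through the monodromy matrix as in \cite{KMT1}. Write
$R_{k,l}=R_{k,l}(z_k,z_l)$. As $R(z,z)$ is $\gamma z$ times the permutation, any
$2\times2$ matrix $X$ satisfies
\begin{align*}
\tr_0\big(XT(z_k)\big)=\gamma z_k\,R_{k,k-1}\cdots R_{k,1}\,X_k\,R_{k,N}\cdots R_{k,k+1}.
\end{align*}
The product $R_{k,l}R_{l,k}$ is a scalar, so a descending induction on $p$ gives
\begin{align*}
\prod_{k=p+1}^N\tr_0\big(X^{(k)}T(z_k)\big)=\text{const}\prod_{k=p+1}^N
(R_{k,p}\cdots R_{k,1})\prod_{k=p+1}^NX^{(k)}_k .
\end{align*}
Here $k$ increases from left to right, and the constant does not depend on the $X^{(k)}$.
Comparing the choices $X=\operatorname{diag}(1,\kappa)$ and
$X=\operatorname{diag}(1,\kappa)E^{ij}$, we get
\begin{align}\label{inv}
\mathcal T(y_1)\cdots\mathcal T(y_m)\,E=\kappa^{m-|I|}\,T_{j_1i_1}(y_1)\cdots T_{j_mi_m}(y_m).
\end{align}

Next we iterate (\ref{act}), as in \cite{KMT2}. With $\nu=\mu\cup\{y_1,\dots,y_m\}$
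the result is
\begin{multline}\label{multi}
T_{j_1i_1}(y_1)\cdots T_{j_mi_m}(y_m)|\mu\rangle\\
=\sum_{w}\prod_{a=1}^\ell\bigg(
\frac{\epsilon_a\gamma\,\omega_{\epsilon_a}(w_a)P^{\epsilon_a}_{k_a}(w_a)}
{\prod_{l=1}^mh_{\epsilon_a}(w_a,y_l)}\prod_{v\in\nu\setminus w_a}f_{\epsilon_a}(w_a,v)\bigg)
\frac{|\nu\setminus\{w_1,\dots,w_\ell\}\rangle}{\prod_{a<b}f_+(w_a,w_b)},
\end{multline}
where the sum runs over the sequences of $\ell$ distinct elements of $\nu$. Indeed, the
$k$-th operator adds $y_k$, removes a rapidity with the sign $+$ if $k\in J$, and removes
one with the sign $-$ if $k\in I$. At that moment $y_1,\dots,y_{k-1}$ are still absent.
We include them in the product over $v$ and divide by $\prod_{l<k}f_\epsilon(w,y_l)$.
This produces $P_k^\epsilon$, whose zeros at $y_1,\dots,y_{k-1}$ allow us to sum over the
whole of $\nu$. Each pair $a<b$ then carries a single factor $f$, which belongs to the
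rapidity removed first. It is $f_+(w_b,w_a)$ for the signs $(+,+)$ and $f_-(w_a,w_b)$ for
$(-,-)$. For $(+,-)$ it is $f_+(w_a,w_b)$ in either order of removal, and also when both
are removed by the same operator $C$. In all cases this equals
$f_{\epsilon_a}(w_a,w_b)f_{\epsilon_b}(w_b,w_a)/f_+(w_a,w_b)$, which proves (\ref{multi}).

We apply $\langle\zeta|$ to (\ref{multi}) and use (\ref{sp}). By (\ref{hh}),
\begin{align*}
\Omega(\nu\setminus\{w_1,\dots,w_\ell\})=\Omega(\nu)\,
\frac{\prod_{a<b}h_+(w_a,w_b)h_-(w_a,w_b)}
{\prod_a\prod_{v\in\nu\setminus w_a}h_+(w_a,v)h_-(w_a,v)}.
\end{align*}
The factors indexed by the pairs $a<b$ combine with the polynomials $P$ into $G_E$.
Since $G_E$ vanishes when two arguments coincide, the $w_a$ can now be summed
independently. Put
\begin{align*}
M(x)=\prod_i(x-\mu_i),\qquad Y(x)=\prod_{k=1}^m(x^3-y_k^3).
\end{align*}
Using (\ref{hh}) and $h_{-\epsilon}(w,w)=-\epsilon\gamma w$, the remaining factor of a
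rapidity $w$ with the sign $\epsilon$ is
\begin{align*}
\frac{\epsilon\gamma\,\omega_\epsilon(w)}{\prod_lh_\epsilon(w,y_l)}
\prod_{v\in\nu\setminus w}\frac1{(w-v)h_{-\epsilon}(w,v)}
=3q^{\epsilon(m-n-\ell)}\Res_{x=w}\frac{x\,\omega_\epsilon(x)}{M(x)M(q^\epsilon x)Y(x)}.
\end{align*}
In (\ref{inv}) we write $\kappa^{m-|I|}=\kappa^{m-\ell}\kappa^{|J|}$ and attach one
$\kappa$ to each sign $+$. By (\ref{vac}), $3q^{-\epsilon n}\omega_\epsilon(x)$ is then
replaced by $3q^{n+1+\epsilon}F(q^{-\epsilon}x)$ for both signs. Dividing by the
eigenvalues (\ref{ev}) of the $\mathcal T(y_k)$, we arrive at our first result.

\begin{theorem}\label{th1}
Let $N$ have either parity, let $z$ be regular and $0\le m\le N$. Let $\mu$ have
$n+\ell-m$ elements, and suppose that the elements of $\nu=\mu\cup\{y_1,\dots,y_m\}$ have
distinct nonzero cubes. Then
\begin{align}\label{main}
\langle\zeta|E|\mu\rangle=\frac{c_N\,\chi_E\,\Omega(\nu)}{\prod_{k=1}^mF(y_k)}
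\sum_{w_1,\dots,w_\ell\in\nu}G_E(w_1,\dots,w_\ell)\prod_{a=1}^\ell
\Res_{x=w_a}\frac{-3q^{\epsilon_a}x\,F(q^{-\epsilon_a}x)}{M(x)M(q^{\epsilon_a}x)Y(x)},
\end{align}
where $\chi_E=(-\kappa q^{|J|-|I|-n-1})^{m-\ell}$, and $c_N$ is given in terms of Schur
functions by (\ref{sp}) and (\ref{Q}).
\end{theorem}

No Bethe roots appear on the right hand side. For $m=0$ and even $N$ this is the formula
of \cite{Gar}, up to the normalization and the exchange of the operators $B$ and $C$.

\section{Expectation values of local operators}
We turn to $\langle E\rangle=\langle\zeta|E|\zeta\rangle/\langle\zeta|\zeta\rangle$.
It vanishes unless $\ell=m$, which we assume from now on. Then $\chi_E=1$. For generic $z$
we can put $\mu=\zeta$ and $M=Q$ in (\ref{main}). This brings the Bethe roots back through
the sums, and we have to remove them once more.

Introduce the two functions
\begin{align}\label{ab}
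\alpha(w)=r(qw),\qquad\beta(w)=r(q^2w).
\end{align}
The Wronskian (\ref{W}), taken at $x$, $q^{-1}x$ and $qx$, gives
\begin{align}\label{W2}
\frac{q^\epsilon x\,F(q^{-\epsilon}x)}{Q(x)Q(q^\epsilon x)}
=\frac{\epsilon}{c}\,\frac{r(q^\epsilon x)-r(x)}{x},\qquad
\frac{Q(qx)Q(q^2x)}{F(x)}=\frac{c\,x^2}{\beta(x)-\alpha(x)}.
\end{align}
The second identity takes care of the prefactor in (\ref{main}), because
$\Omega(\nu)=\Omega(\zeta)\Omega(y)\prod_kQ(qy_k)Q(q^2y_k)$. By the first identity, each
sum in (\ref{main}) is $-3\epsilon/c$ times the linear functional
\begin{align*}
\Lambda_\epsilon(g)=\sum_{w\in\zeta\cup y}\;\Res_{x=w}
\frac{\big(r(q^\epsilon x)-r(x)\big)g(x)}{x\,Y(x)}.
\end{align*}
It is applied to polynomials $g$ of degree at most $3m-3$, the degree of $G_E$ in each
variable. The term with $r(q^\epsilon x)$ has no poles at the Bethe roots. The function
$r(x)g(x)/(xY(x))$ is regular at $0$, since $r(0)=0$, and is $O(x^{-2})$ at infinity,
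since $r(x)=O(x^2)$. The sum of its residues at the $\zeta_j$ and $y_k$ is therefore minus
the sum of its residues at the $qy_k$ and $q^2y_k$. Rotating these points back to $y_k$,
we find
\begin{align}\label{Lam}
\begin{split}
\Lambda_+(g)&=\oint\frac{dw}{2\pi i\,wY(w)}
\Big(\alpha(w)\big(g(w)+g(qw)\big)+\beta(w)\,g(q^2w)\Big),\\
\Lambda_-(g)&=\oint\frac{dw}{2\pi i\,wY(w)}
\Big(\beta(w)\big(g(w)+g(q^2w)\big)+\alpha(w)\,g(qw)\Big),
\end{split}
\end{align}
where the contour surrounds $y_1,\dots,y_m$ and no other singularity. Let
\begin{align}\label{Z}
Z_E(y;\alpha,\beta)=(\Lambda_{\epsilon_1}\otimes\cdots\otimes\Lambda_{\epsilon_m})(G_E),
\end{align}
where $\Lambda_{\epsilon_a}$ acts on $w_a$. The integrals (\ref{Lam}) remain holomorphic
when some of the $y_k$ coincide, so the result extends by continuity to all regular $z$.

\begin{theorem}\label{th2}
For all $1\le m\le N$, all regular $z$, including the homogeneous point, and all $E$ with
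$\ell=m$,
\begin{align}\label{exp}
\langle E\rangle=(-1)^{|I|}\,\Omega(y)\prod_{k=1}^m\frac{3y_k^2}{\alpha(y_k)-\beta(y_k)}
\;Z_E(y;\alpha,\beta),
\end{align}
where $\alpha$ and $\beta$ are given in terms of Schur functions by (\ref{ab}) and (\ref{Q}).
\end{theorem}

The number of terms in (\ref{exp}) does not depend on $N$. For $m=1$ we have $G_E=y_1$,
so that $\langle E^{22}_N\rangle=(2\alpha+\beta)/(\alpha-\beta)$ and
$\langle E^{11}_N\rangle=-(\alpha+2\beta)/(\alpha-\beta)$, with $\alpha$ and $\beta$ taken
at $z_N$. Their difference gives (\ref{sz}).

\section{Density matrix of the homogeneous chain}
In this section $z_i=1$. The numbers $\langle E\rangle$ are then the entries of the
reduced density matrix of $m$ consecutive sites in the ground state of (\ref{H}). For a
function or a formal series $\phi$ we denote by $\phi_j$ the coefficient of $(w-1)^j$.
Since $Y=(w-1)^m(w^2+w+1)^m$, the quantity $Z_E$ is a homogeneous polynomial of degree $m$
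in the $\alpha_j$ and $\beta_j$ with $j<m$. Its coefficients lie in $\mathbb Z[q,1/3]$ and
do not depend on $N$.

\paragraph{Rationality.}
The following is a first order form of Stroganov's differential equation \cite{Str}.
Formula (\ref{exp}) is not affected by a rescaling of $\tilde Q$, so we can take
(\ref{ode1}) to be an equality. The polynomial
$(x^3-1)x\tilde\Phi'-(\delta_{N+1}x^3-2)\tilde\Phi$ belongs to $\mathcal V$ and involves
only the exponents $\delta_2,\dots,\delta_{N+2}$. Hence it is a multiple of $x^3\Phi$.
At $x=q$ we have $\tilde\Phi=-\delta_N\Phi\neq0$, so the factor is
$\delta_N(\delta_{N+1}-2)$. As $\delta_N=(3N+\eta)/2$ and $\delta_{N+1}-2=(3N-\eta)/2$,
the ratio $r=\tilde\Phi/\Phi$ satisfies
\begin{align}\label{ric}
(w^3-1)w\,r'=\frac{9N^2-\eta}{4}\,w^3+\big((2-\eta)w^3-2\big)r-r^2 .
\end{align}
This equation is invariant under $w\to qw$, so it holds for $\alpha$ and $\beta$ as well.
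Evaluating $r=(x^3-1)x\Phi'/\Phi-\delta_Nx^3$ at $q$ and $q^2$, we get
\begin{align}\label{init}
\alpha_0=\frac{-3N-\eta}2,\qquad\beta_0=\frac{3N-\eta}2 .
\end{align}

Now we fix $\eta\in\{0,1\}$ and replace $N$ in (\ref{ric}) and (\ref{init}) by an
indeterminate $L$. For $u=\beta-\beta_0$ (upper signs) and $u=\alpha-\alpha_0$ (lower
signs) the equation becomes
\begin{align}\label{u}
\begin{split}
(w^3-1)w\,u'\pm3Lu&=(w^3-1)\big(K_\pm+(2-\eta)u\big)-u^2,\\
K_\pm&=\tfrac34\big(3L^2\pm2(2-\eta)L-\eta\big).
\end{split}
\end{align}
It expresses $3(j\pm L)u_j$ as a polynomial in $K_\pm,u_1,\dots,u_{j-1}$ with integer
coefficients and no constant term. This defines $\alpha$ and $\beta$ as series in $w-1$
over $\mathbb Q(L)$, which are exchanged by $L\to-L$. The poles of $\alpha_j$ are among
$L=1,\dots,j$, and those of $\beta_j$ are among $L=-1,\dots,-j$. For $j<m\le N$ the
recursion can be specialized to $L=N$, where it gives the true Taylor coefficients. Thus,
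for all $N\ge m$ of parity $\eta$, formula (\ref{exp}) says that
$\langle E\rangle=\rho_E(N)$, with the rational function
\begin{align}\label{rho}
\rho_E(L)=(-1)^{|J|}\,3^{m(m-1)/2}\,L^{-m}\,Z_E(1,\dots,1;\alpha,\beta).
\end{align}
For example, $\beta_1=K_+/(1+L)$ and $\alpha_1=K_-/(1-L)$ lead to
\begin{align*}
\langle\sigma^+_{N-1}\sigma^-_N\rangle=\frac{5N^2+3}{16N^2}\quad(N\text{ odd}),\qquad
\langle\sigma^+_{N-1}\sigma^-_N\rangle=\frac{5N^2-6\gamma N-8}{16(N^2-1)}\quad(N\text{ even}).
\end{align*}
The first value agrees with \cite{Str}.

To find the denominator of (\ref{rho}) we use two properties of the polynomial $Z_E$ in
the variables $\alpha_j,\beta_j$. They are proved in the appendix.
\begin{itemize}
\item[(A)] Substitute $\alpha=\beta-1/\theta$, so that $Z_E$ becomes a polynomial in the
$\beta_i$, the $\theta_i$ and $\theta_0^{-1}$. For $1\le j<m$, its total degree in
$\theta_j,\theta_{j+1},\dots$ is at most $m-j$.
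\item[(B)] If a monomial of $Z_E$ has $d$ factors $\alpha_i$ with $i\ge1$ and $d'$ factors
$\beta_i$ with $i\ge1$, then the sum of its indices is at most $d(m-d)+d'(m-d')$.
\end{itemize}

\paragraph{Poles.}
The function $\rho_E$ can have poles only at the integers $L=j$ with $|j|<m$. At $L=0$
the order is at most $m$. If $\eta=0$, then all $\alpha_i$ and $\beta_i$ vanish at $L=0$,
and there is no pole there.

Let $1\le j<m$. Subtracting the equations (\ref{ric}) for $\alpha$ and $\beta$, we see
that $\theta=1/(\beta-\alpha)$ satisfies the linear equation
\begin{align}\label{theta}
(w^3-1)w\,\theta'=\big(2\beta+2-(2-\eta)w^3\big)\theta-1 .
\end{align}
So $\theta_0=1/(3L)$, and for $i\ge1$ the product $3(i-L)\theta_i$ is a linear combination
of $\theta_0,\dots,\theta_{i-1}$ whose coefficients are regular at $L=j$. Hence, at $L=j$,
the $\theta_i$ with $i<j$ are regular and those with $i\ge j$ have at most simple poles.
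By (A), the pole of $\rho_E$ at $L=j$ has order at most $m-j$.

Suppose in addition that $j\equiv\eta\pmod 2$. The chain of length $N=j$ provides a
holomorphic solution of (\ref{theta}) at $L=j$. By the recursions, all its coefficients
$\beta_i$, and its coefficients $\theta_i$ with $i<j$, are the specializations of ours.
The linear combination which equals $3(j-L)\theta_j$ must therefore vanish at $L=j$.
Then all the $\theta_i$ are regular at $L=j$, and so is $\rho_E$.

The points $L=-j$ are treated in the same way after the exchange of $\alpha$ and $\beta$,
under which (A) remains true. We conclude that $D_m\rho_E$ is a polynomial in $L$, where
\begin{align}\label{D}
D_m(L)=\prod_{\substack{|j|<m\\ j\not\equiv\eta\ (\mathrm{mod}\ 2)}}(L-j)^{m-|j|}.
\end{align}
Its degree is at most that of $D_m$, because $|\langle E\rangle|\le1$ for all $N$.

\paragraph{Integrality.}
For a prime $\mathfrak p$ of $\mathbb Z[q]$, let $\mathcal O$ be the ring of fractions of
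polynomials from $\mathbb Z[q][L]$ whose denominator is not divisible by $\mathfrak p$.
The elements $L+j$, $j\in\mathbb Z$, are units of $\mathcal O$. By Gauss's lemma, to prove
that $2^{m^2}D_m\rho_E\in\mathbb Z[q][L]$ it is enough to show that
$2^{m^2}\rho_E\in\mathcal O$ for every $\mathfrak p$.

Suppose first that $\mathfrak p$ does not divide $3$. Put $w=1+4v$, so that $w^3-1=4vS$
with $S=3+12v+16v^2$. Equation (\ref{u}) becomes
\begin{align*}
vS(1+4v)\frac{du}{dv}\pm3Lu=vS\big(4K_\pm+4(2-\eta)u\big)-u^2 .
\end{align*}
Its coefficients are in $\mathbb Z[L]$ and the numbers $3(j\pm L)$ are units, so
$u\in\mathcal O[[v]]$. Thus $2\alpha_0$, $2\beta_0$, and $4^j\alpha_j$, $4^j\beta_j$ for
$j\ge1$, belong to $\mathcal O$. Take a monomial as in (B) and let $t=d+d'$. It belongs to
$\mathcal O$ after multiplication by $2$ to the power
\begin{align*}
m-t+2d(m-d)+2d'(m-d')\le m-t+2mt-t^2=m^2-(m-t)(m-t-1)\le m^2 .
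\end{align*}
This proves the claim for these primes.

The only remaining prime is $\mathfrak p=\gamma$, with $\gamma^2=-3$. Now put
$w=1+\gamma v$ and $u=3\hat u$. Then $w^3-1=3\gamma vS$ with $S=1+\gamma v-v^2$, and
(\ref{u}) becomes
\begin{align*}
vS(1+\gamma v)\frac{d\hat u}{dv}\pm L\hat u=\gamma vS\big(K_\pm/3+(2-\eta)\hat u\big)-\hat u^2 .
\end{align*}
Hence $\hat u\in\mathcal O[[v]]$, and both $\alpha$ and $\beta$ lie in
$-\eta/2+3\mathcal O[[v]]$. The common constant $-\eta/2$ enters (\ref{Lam}) multiplied by
the sum of the residues of $g/(wY)$ at $1,q,q^2$, which is $-g(0)/Y(0)$. Therefore
\begin{align*}
\Lambda_\epsilon(g)=\hat\Lambda_\epsilon(g)+(-1)^m\frac\eta2\,g(0),
\end{align*}
where $\hat\Lambda_\epsilon$ is given by (\ref{Lam}) with two series from
$3\mathcal O[[v]]$. The substitutions $w\to q^{\pm1}w$ preserve $\mathcal O[v]$, since
$\gamma$ divides $q^{\pm1}-1$. Moreover, $dw/(wY)$ is $\gamma^{1-3m}v^{-m}dv$ times a unit
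of $\mathcal O[[v]]$. So $\hat\Lambda_\epsilon$ maps $\mathcal O[v]$ to
$\gamma^{-3(m-1)}\mathcal O$.

The polynomial $G_E$ is a product of $2m(m-1)$ linear factors. In the variables
$v_a=(w_a-1)/\gamma$ each of them is divisible by $\gamma$, and each variable occurs in
exactly $3(m-1)$ of them. Thus setting $w_a=0$ costs at most $3(m-1)$ powers of $\gamma$,
the same as applying $\hat\Lambda_{\epsilon_a}$. Altogether
\begin{align*}
Z_E\in\gamma^{2m(m-1)-3m(m-1)}\mathcal O=3^{-m(m-1)/2}\mathcal O,
\end{align*}
and (\ref{rho}) gives $\rho_E\in\mathcal O$. We have shown that
$2^{m^2}D_m\rho_E\in\mathbb Z[q][L]$. For odd $N$ the Hamiltonian is real, so this
polynomial is real at infinitely many integers. Its coefficients then lie in
$\mathbb Z[q]\cap\mathbb R=\mathbb Z$.

\paragraph{Symmetry and sharpness.}
Let $E'$ be obtained from $E$ by exchanging $I$ and $J$. It is the spin reversal of
$E^\dagger$. Complex conjugation of the coefficients, together with the reversal of the
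order of the variables, turns $G_E$ into $G_{E'}$. Complex conjugation together with
$\alpha\leftrightarrow\beta$ exchanges $\Lambda_+$ and $\Lambda_-$. By (\ref{rho}), for
real $L$ we get $\rho_{E'}(-L)=\overline{\rho_E(L)}=\rho_{E^\dagger}(L)$. So $L\to-L$ acts
as the spin reversal.

Finally, Cantini \cite{Can} proved that, for $N\ge 2m$, the probability of $m$ consecutive
up spins is
\begin{align}\label{efp}
A_m\prod_{|j|<m}\bigg(\frac{(N-\eta)/2+j}{N+j}\bigg)^{m-|j|},
\end{align}
where $A_m$ is the number of alternating sign matrices of size $m$. The zeros of the
numerator have the parity of $\eta$, so no factor of $D_m$ cancels in this entry. Let us
summarize.

\begin{theorem}\label{th3}
Fix $m\ge1$ and the parity of $N$. For every product $E$ of matrix units on $m$
consecutive sites there is a polynomial $p_E$ such that, in the ground state of (\ref{H})
and for all $N\ge\max(m,2)$ of that parity,
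\begin{align*}
\langle E\rangle&=\frac{p_E(N)}{2^{m^2}N^m\prod_{k=1}^{\lfloor m/2\rfloor}(N^2-4k^2)^{m-2k}}
&&(N\text{ odd}),\\
\langle E\rangle&=\frac{p_E(N)}{2^{m^2}\prod_{k=1}^{\lfloor m/2\rfloor}
\big(N^2-(2k-1)^2\big)^{m-2k+1}}&&(N\text{ even}).
\end{align*}
For odd $N$ the polynomial $p_E$ has coefficients in $\mathbb Z$ and degree at most
$\lceil m^2/2\rceil$. For even $N$ it has coefficients in $\mathbb Z[q]$ and degree at most
$\lfloor m^2/2\rfloor$. These rational functions vanish for $\ell\neq m$ and are given by
(\ref{rho}) for $\ell=m$. The substitution $N\to-N$ amounts to reversing all spins in $E$.
For every $m$, none of the exponents of the factors depending on $N$ can be lowered.
\end{theorem}

The odd case is the conjecture (\ref{conj}). Letting $N\to\infty$ along the odd integers,
we also see that $2^{m^2}$ times the density matrix of the infinite chain is an integer
matrix for every $m$.

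\section{Discussions}
The factorization of the scalar product at $\Delta=-1/2$ is sufficient to compute all
ground state correlation functions of the finite chain. The step that was missing is the
summation over the Bethe roots, and the Wronskian reduces it to a residue computation.
The length then enters through the single function $r$.

A few questions remain. The limit of (\ref{efp}) is $A_m/2^{m^2}$, so the power of $2$ in
Theorem \ref{th3} is optimal whenever $A_m$ is odd. We have not proved that it is optimal
for every $m$, and we have no combinatorial interpretation of the coefficients of $p_E$.
We have also not studied (\ref{rho}) at large $m$. Finally, a similar rationality was
conjectured by Romik \cite{Rom} for the connectivity probabilities of the loop model on a
half-infinite cylinder, and it was recently proved for nested arches \cite{ABC}. These
probabilities are overlaps of the ground state with a boundary state, so Theorem
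\ref{th3} does not apply to them. Formula (\ref{main}), in which one vector is off shell,
may be a starting point for this problem.

\section*{Appendix: Degree bounds in the homogeneous limit}
Here we prove (A) and (B). We let $\alpha$ and $\beta$ in (\ref{Lam}) and (\ref{Z}) be
arbitrary functions holomorphic near $1$. Then $Z_E(y;\alpha,\beta)$ is holomorphic in $y$
near $\mathbf 1=(1,\dots,1)$. For $U\subset\{1,\dots,m\}$ we write
$\phi_U=\prod_{k\in U}\phi(y_k)$.

We first show that, for distinct $y_k$,
\begin{align}\label{aff}
Z_E(y;\alpha,\beta)=\sum_{|U|+|U'|=m}c_{U,U'}(y)\,\alpha_U\,\beta_{U'},
\end{align}
with coefficients independent of $\alpha$ and $\beta$. The sets $U$ and $U'$ may
intersect. The claim is that no $\alpha(y_k)$ and no $\beta(y_k)$ occurs twice in a term.
When we take the residues, each argument of $G_E$ is placed at one of the points
$y_k$, $qy_k$, $q^2y_k$, and $G_E$ vanishes if two arguments are at the same point.

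A factor $\alpha(y_k)$ comes either from an argument at $qy_k$ or from an argument with the
sign $+$ at $y_k$. To get it twice we need $w_a=y_k$ with $\epsilon_a=+$, and $w_b=qy_k$.
If $a<b$, the factor $qw_b-q^{-1}w_a$ vanishes. If $b<a$, then $\epsilon_b=+$ and
$k_b<k_a$. So either $k<k_a$ and $P^+_{k_a}(y_k)=0$, or $k>k_b$ and $P^+_{k_b}(qy_k)=0$.

To get $\beta(y_k)$ twice we need $w_b=y_k$ with $\epsilon_b=-$, and $w_a=q^2y_k$. If
$a<b$, the factor $qw_b-q^{-1}w_a$ vanishes again. If $b<a$, then $\epsilon_a=-$ and
$k_a<k_b$. So either $k<k_b$ and $P^-_{k_b}(y_k)=0$, or $k>k_a$ and $P^-_{k_a}(q^2y_k)=0$.
This proves (\ref{aff}).

The two bounds follow from (\ref{aff}) and a general statement.

\begin{lemma}
Consider, for distinct $y_k$ near $1$, an expression
\begin{align*}
\mathcal F(y;\phi,\psi)=\sum_{|U|=d,\ |U'|=d'}b_{U,U'}(y)\,\phi_U\,\psi_{U'} .
\end{align*}
Suppose that it extends holomorphically to a neighbourhood of $\mathbf 1$ for all $\phi$
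and $\psi$ holomorphic near $1$. Then $\mathcal F(\mathbf 1;\phi,\psi)$ is a fixed linear
combination of monomials $\phi_{i_1}\cdots\phi_{i_d}\psi_{j_1}\cdots\psi_{j_{d'}}$ whose sum
of indices is at most $W=d(m-d)+d'(m-d')$.
\end{lemma}

\begin{proof}
For polynomials $\phi$ and $\psi$ of degree at most $m$, the expression $\mathcal F$ is a
polynomial in their coefficients. By interpolation, the coefficients of this polynomial are
holomorphic in $y$ near $\mathbf 1$. We can therefore let $\phi$ and $\psi$ depend on $y$,
and take $\phi(w)=\prod_{l\notin U}(w-y_l)$ and $\psi(w)=\prod_{l\notin U'}(w-y_l)$. Only
one term of the sum survives, so
\begin{align*}
b_{U,U'}(y)\prod_{k\in U,\ l\notin U}(y_k-y_l)\prod_{k\in U',\ l\notin U'}(y_k-y_l)
\end{align*}
is holomorphic near $\mathbf 1$. On the line $y_k=1+k\varepsilon$, each $b_{U,U'}$ is thus
a Laurent series in $\varepsilon$ with a pole of order at most $W$. The coefficient of
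$\varepsilon^i$ in $\phi_U\psi_{U'}$ is a combination of monomials whose sum of indices is
$i$. The value $\mathcal F(\mathbf 1;\phi,\psi)$ is the constant term in $\varepsilon$, and
only $i\le W$ can contribute to it.
\end{proof}

To prove (B), fix the numbers $\alpha_0$ and $\beta_0$. By (\ref{aff}), the coefficient of
$\xi^d\xi'^{d'}$ in $Z_E(y;\alpha_0+\xi\phi,\beta_0+\xi'\psi)$ satisfies the hypotheses of
the lemma. For $\phi=\alpha-\alpha_0$ and $\psi=\beta-\beta_0$, its value at $\mathbf 1$ is
the sum of the monomials considered in (B). This gives the bound.

To prove (A), fix $\beta$ and $\theta$ holomorphic near $1$, with $\theta_0\ne0$, and let
$\Theta=\theta+\xi\phi$. By (\ref{aff}),
\begin{align*}
Z_E\big(y;\beta-1/\Theta,\beta\big)\prod_{k=1}^m\Theta(y_k)
=\sum_{U,U'}c_{U,U'}(y)\,\beta_{U'}\prod_{k\in U}\big(\beta(y_k)\Theta(y_k)-1\big)
\prod_{k\notin U}\Theta(y_k).
\end{align*}
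The right hand side is a polynomial in $\xi$ and has degree at most one in each
$\phi(y_k)$. The left hand side is holomorphic near $\mathbf 1$ whenever $\Theta(1)\ne0$,
which excludes at most one value of $\xi$. By interpolation in $\xi$, the coefficient of
$\xi^d$ satisfies the hypotheses of the lemma with $d'=0$.

Now let $\phi$ vanish to order $j\ge1$ at $w=1$. A nonzero monomial of degree $d$ in its
coefficients has sum of indices at least $jd$, and this exceeds $d(m-d)$ if $d>m-j$. At
$y=\mathbf 1$ the product of the $\Theta(y_k)$ equals $\theta_0^m$. Hence
$Z_E(\mathbf 1;\beta-1/\Theta,\beta)$ has degree at most $m-j$ in $\xi$, for all such
$\phi$, which is (A). We used only (\ref{aff}) and the holomorphy of $Z_E$, so the same
bound holds with $\alpha$ and $\beta$ exchanged.

\begin{thebibliography}{99}\small
\bibitem{ABC} M. Akyazi-Zavadski, N. Berestycki and S. Chhita, On Romik's rationality
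conjectures for critical percolation, arXiv:2611.26570.
\bibitem{BCV} L. Banchi, F. Colomo and P. Verrucchi, When finite-size corrections vanish:
the $S=1/2$ XXZ model and the Razumov--Stroganov state, arXiv:0906.3703.
\bibitem{Can} L. Cantini, Finite size emptiness formation probability of the XXZ spin chain
at $\Delta=-1/2$, arXiv:1110.2404.
\bibitem{DGHK} J. Damerau, F. G\"ohmann, N. P. Hasenclever and A. Kl\"umper, Density
matrices for finite segments of Heisenberg chains of arbitrary length,
arXiv:cond-mat/0701463.
\bibitem{DFZJ} P. Di Francesco and P. Zinn-Justin, Around the Razumov--Stroganov
conjecture: proof of a multi-parameter sum rule, Electron. J. Combin. 12 (2005) R6.
\bibitem{Gar} A. Garbali, The scalar product of XXZ spin chain revisited. Application to
the ground state at $\Delta=-1/2$, arXiv:1411.2938.
\bibitem{KMST} N. Kitanine, J. M. Maillet, N. A. Slavnov and V. Terras, Exact results for
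the $\sigma^z$ two-point function of the XXZ chain at $\Delta=1/2$, arXiv:hep-th/0506114.
\bibitem{KMT1} N. Kitanine, J. M. Maillet and V. Terras, Form factors of the XXZ Heisenberg
spin-1/2 finite chain, Nucl. Phys. B 554 (1999) 647.
\bibitem{KMT2} N. Kitanine, J. M. Maillet and V. Terras, Correlation functions of the XXZ
Heisenberg spin-1/2 chain in a magnetic field, Nucl. Phys. B 567 (2000) 554.
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, \emph{Quantum Inverse
Scattering Method and Correlation Functions}, Cambridge University Press, 1993.
\bibitem{MHC} A. Morin-Duchesne, C. Hagendorf and L. Cantini, Boundary emptiness formation
probabilities in the six-vertex model at $\Delta=-1/2$, arXiv:1911.08972.
\bibitem{NCC} B. Nienhuis, M. Campostrini and P. Calabrese, Entanglement, combinatorics and
finite-size effects in spin chains, J. Stat. Mech. (2009) P02063.
\bibitem{PS} G. P. Pronko and Yu. G. Stroganov, Bethe equations `on the wrong side of the
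equator', J. Phys. A 32 (1999) 2333.
\bibitem{RS} A. V. Razumov and Yu. G. Stroganov, Spin chains and combinatorics,
arXiv:cond-mat/0012141; Spin chains and combinatorics: twisted boundary conditions,
arXiv:cond-mat/0102247.
\bibitem{Rom} D. Romik, Connectivity patterns in loop percolation I: the rationality
phenomenon and constant term identities, arXiv:1303.6341.
\bibitem{SS} J. Sato and M. Shiroishi, Density matrix elements and entanglement entropy for
the spin-1/2 XXZ chain at $\Delta=1/2$, arXiv:0704.0850.
\bibitem{S89} N. A. Slavnov, Calculation of scalar products of wave functions and form
factors in the framework of the algebraic Bethe ansatz, Theor. Math. Phys. 79 (1989) 502.
\bibitem{S07} N. A. Slavnov, Correlation functions of the XXZ Heisenberg chain for
$\Delta=1/2$, Theor. Math. Phys. 150 (2007) 259.
\bibitem{Str} Yu. G. Stroganov, The importance of being odd, J. Phys. A 34 (2001) L179.
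\bibitem{YF} X. Yang and P. Fendley, Non-local space-time supersymmetry on the lattice,
arXiv:cond-mat/0404682.
\end{thebibliography}

\end{document}
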